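\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Div}{div}

\title[The Einstein-Klein-Gordon system]{A short proof of global regularity for the Einstein-Klein-Gordon system with $U(1)\times\mathbb{R}$ isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zhou proved global regularity for the polarized 3+1 dimensional Einstein-Klein-Gordon system with $U(1)\times\R$ symmetry in three steps: a first singularity lies on the axis, the energy does not concentrate there, and small energy implies regularity. We replace all three steps by one second order energy estimate, which the radial Sobolev inequality makes linear. The proof is carried out in the coordinates $(t,r)$, treats the axis like any other place, and requires no sign or decay condition on the Cauchy data.
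\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and previous results}
A spacetime $({}^{(4)}M,{}^{(4)}g)$ carrying a scalar field $\phi$ of mass $m$ solves the Einstein-Klein-Gordon system if
\begin{equation}\label{EKG}
{}^{(4)}R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+\tfrac12m^2\phi^2\,{}^{(4)}g_{\mu\nu},
\qquad \Box_{{}^{(4)}g}\phi=m^2\phi .
\end{equation}
The cosmic censorship conjectures lead one to ask whether large smooth data can produce a singularity. We consider this question in polarized cylindrical symmetry.

In vacuum, one spacelike Killing field turns the Einstein equations into a 2+1 dimensional Einstein-wave map system \cite{Mon}. With a second, rotational, Killing field the wave map decouples from the metric, and Berger, Chru\'sciel and Moncrief \cite{BCM} obtained global regularity from the theorem of Christodoulou and Tahvildar-Zadeh \cite{CTZ}. Equivariant wave maps do not decouple. Andersson, Gudapati and Szeftel \cite{AGS} treated them by locating a first singularity on the axis, excluding concentration of energy, and proving a small energy theorem.

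A massive field does not decouple either, and Chen and Zhou adapted the same scheme to \eqref{EKG}. Their first paper states the global regularity theorem \cite[Theorem 1.6]{CZ1}. It constructs and estimates null coordinates, bounds one of the fields from below, and shows that a first singularity must lie on the axis \cite[Proposition 5.1]{CZ1}. The other two steps occupy their second paper \cite{CZ2}. For the related problem of a massless field in 2+1 dimensions with negative cosmological constant, Cicortas \cite{Cic} recently proved regularity below the black hole threshold, as conjectured by Bizo\'n and Ja{\l}mu\.zna \cite{BJ}. That proof also passes through a non-concentration estimate.

Here we prove the theorem of Chen and Zhou directly. Their statement about first singularities follows from it.

\subsection{The spacetime with $U(1)\times\R$ isometry group}
We take ${}^{(4)}M=M\times\R$ and ${}^{(4)}g=e^{-2\gamma}g+e^{2\gamma}(dx^3)^2$, where the Lorentzian metric $g$ and the functions $\gamma,\phi$ live on the 3-manifold $M$. Put
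\[
U=(\sqrt2\,\gamma,\phi),\qquad W(U)=\tfrac12m^2e^{-2\gamma}\phi^2 .
\]
In this notation the 2+1 dimensional Einstein-wave-Klein-Gordon system, which is the usual dimensional reduction of \eqref{EKG} and the subject of the theorem of Chen and Zhou, reads
\begin{equation}\label{sys}
\begin{cases}
G_{\mu\nu}=T_{\mu\nu}:=\partial_\mu U\cdot\partial_\nu U-g_{\mu\nu}\big(\tfrac12\partial^\sigma U\cdot\partial_\sigma U+W(U)\big),\\
\Box_gU=W'(U).
\end{cases}
\end{equation}
Here $W'$ is the gradient of $W$. All we shall use about the smooth function $W$ is that
\begin{equation}\label{W}
W\ge0,\qquad W+|W'|+|W''|\le Ce^{C|U|}.
\end{equation}
Let $(r,\theta)$ be polar coordinates of $x\in\R^2$. We look for a radial $U$ and a metric
\begin{equation}\label{metric}
g=-e^{2\alpha(t,r)}dt^2+e^{2\beta(t,r)}dr^2+r^2d\theta^2,\qquad \alpha(t,0)=\beta(t,0)=0 .
\end{equation}

\subsection{The Cauchy data}
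A level set $\Sigma_t$ of $t$ has second fundamental form $e^{2\beta-\alpha}\beta_t\,dr^2$, which explains the form of the data below.

\begin{definition}\label{data}
A regular Cauchy data set consists of a metric $e^{2\beta_0}dr^2+r^2d\theta^2$, a tensor $K_{rr}dr^2$, and the values $U_0$, $U_1$ of $U$ and of its unit normal derivative. The functions $\beta_0,U_0,U_1$ are smooth and radial on $\R^2$, $\beta_0(0)=0$, and the constraint equations hold:
\begin{equation}\label{constr}
\partial_r\beta_0=\tfrac r2|\partial_rU_0|^2+re^{2\beta_0}\big(\tfrac12|U_1|^2+W(U_0)\big),
\qquad K_{rr}=re^{2\beta_0}U_1\cdot\partial_rU_0 .
\end{equation}
\end{definition}

In particular $\beta_0$ is nondecreasing.

\begin{remark}
The data of \cite{CZ1,CZ2} are of this kind, with $\partial_tU=e^\alpha U_1$ prescribed in place of $U_1$. Those papers assume in addition asymptotic flatness and the initial inequalities $\gamma\ge0$, $\gamma_t\ge0$, $\gamma_r>-1/(2r)$. We need none of these assumptions.
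\end{remark}

\subsection{The problem of global well-posedness}
Recall that every Cauchy development of a data set embeds in the maximal one \cite{CBG}.

\begin{theorem}\label{main}
Every regular Cauchy data set is induced on $\Sigma_0$ by a smooth solution $(g,U)$ of \eqref{sys} on all of $M=\R\times\R^2$, with $U$ radial and $g$ of the form \eqref{metric}. This solution is the maximal Cauchy development of the data, and
\begin{equation}\label{ab}
|\alpha(t,r)|\le\beta(t,r)\le\beta_0(r+|t|).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The null coordinates $(u,v)$ normalized by $v=-u=r$ on $\Sigma_0$ and $u=v$ on the axis map $\{t\ge0,\ r\ge0\}$ diffeomorphically onto the whole wedge $\{|u|\le v\}$. Thus the solution is regular at every point of this wedge, on or off the axis.
\end{corollary}

The reason for the theorem is that the principal part of the wave equation involves the metric only through the speed of light $c=e^{\alpha-\beta}$. The terms quadratic in $\partial U$, which have critical scaling, cancel from $\alpha_r-\beta_r$. Hence every error term in the $H^2$ estimate for $U$ carries a factor $W$, $W'$ or $W''$. By the energy bound these factors are $O(r^{-1/4})$, and this is enough to make the estimate linear. This is Proposition \ref{key}. What follows it is routine local theory, which we include so that no continuation criterion has to be quoted.

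Several ingredients are borrowed. Proposition \ref{mono} is a local form of the energy monotonicity and metric bounds of \cite{AGS} and \cite[Section 3]{CZ1}. Recovering $e^{\alpha\pm\beta}$ by radial integration follows Christodoulou \cite{Chr}, and such integrals are used in \cite[Section 1.3]{CZ1} to solve the constraints. The first order variables appear in \cite{BJ}, where it is also noted that $c\equiv1$ for a massless field without cosmological constant. Lemma \ref{radial} consists of the inequality of Strauss \cite{Str} and its familiar logarithmic companion. Closing an $H^2$ estimate in the plane by means of a conserved energy goes back at least to Brezis and Gallouet \cite{BG}, and growth like \eqref{W} is known to be subcritical for semilinear waves in the plane; see \cite{IMM}.

Section 2 eliminates the metric from the equations. Section 3 contains the a priori estimates, Section 4 the local theory, and Section 5 the proofs of Theorem \ref{main} and Corollary \ref{cor}.

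\section{Reduction to a first order system}

From now on $\nabla$ and $\Div$ are the Euclidean operators in $x$. For the metric \eqref{metric} one has $rG_{tt}=e^{2\alpha-2\beta}\beta_r$, $rG_{tr}=\beta_t$ and $rG_{rr}=\alpha_r$. Set
\[
a=e^{\alpha+\beta},\qquad c=e^{\alpha-\beta},\qquad P=c^{-1}U_t,\qquad Z=(P,\partial_1U,\partial_2U),
\]
so that $|Z|^2=|P|^2+|U_r|^2$. The $tt$, $rr$ and $tr$ Einstein equations are
\begin{equation}\label{ein}
\beta_r=\tfrac r2|Z|^2+re^{2\beta}W,\qquad
\alpha_r=\tfrac r2|Z|^2-re^{2\beta}W,\qquad
\beta_t=rc\,P\cdot U_r .
\end{equation}
Taking the sum and the difference, we see that the first two are equivalent to
\begin{equation}\label{grad}
\nabla a=x\,|Z|^2a,\qquad \nabla c=-2x\,aW(U),
\end{equation}
that is, since $a=c=1$ on the axis, to
\begin{equation}\label{ac}
a=\exp\int_0^r|Z|^2s\,ds,\qquad c=1-2\int_0^raW(U)\,s\,ds .
\end{equation}
The wave equation becomes
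\begin{equation}\label{red}
U_t=cP,\qquad P_t=\Div(c\nabla U)-aW'(U),
\end{equation}
with initial values
\begin{equation}\label{init}
(U,P)|_{t=0}=(U_0,e^{\beta_0}U_1).
\end{equation}

We now regard \eqref{ac} as the \emph{definition} of $a$ and $c$, so that \eqref{red} is a closed system for a radial pair $(U,P)$. Always $c\le1\le a$, and the values of $a,c$ on a disc centered at the origin depend only on the values of $(U,P)$ on that disc. For radial $f$ we have
\begin{equation}\label{avg}
\int_0^rf\,s\,ds=|x|^2\int_0^1f(t,\sigma x)\,\sigma\,d\sigma .
\end{equation}
Thus, if $(U,P)$ is smooth, then $a-1$ and $c-1$ are $r^2$ times smooth functions.

\begin{lemma}\label{blem}
For a smooth radial solution of \eqref{ac}--\eqref{init}, the function $b=c/a$ satisfies
\begin{equation}\label{b}
b_r=-r|Z|^2b-2rW,\qquad b_t=-2rbc\,P\cdot U_r,\qquad b|_{t=0}=e^{-2\beta_0}.
\end{equation}
\end{lemma}

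\begin{proof}
The first identity follows from \eqref{grad}. By \eqref{constr}, $e^{-2\beta_0}$ solves the same linear equation at $t=0$, with the same value $1$ at $r=0$. This gives the third identity. Now differentiate the first in $t$, multiply by $a$, and use \eqref{red}:
\begin{align*}
(ab_t)_r&=-rc\,\partial_t|Z|^2-2rac\,W'\cdot P\\
&=-2cP\cdot(rcU_r)_r-2rcU_r\cdot(cP)_r=-2\,(rc^2P\cdot U_r)_r .
\end{align*}
Integration from the axis, where $b=1$, gives the second identity.
\end{proof}

\begin{lemma}\label{back}
Let $(U,P)$ be a smooth radial solution of \eqref{ac}--\eqref{init} on $\R\times\R^2$ with $c>0$. Define $g$ by \eqref{metric} with $e^{2\alpha}=ac$ and $e^{2\beta}=a/c$. Then $(g,U)$ is a smooth solution of \eqref{sys} which induces the given data.
\end{lemma}

\begin{proof}
The metric
\[
g=-ac\,dt^2+|dx|^2+\frac{a-c}{cr^2}\,(x\cdot dx)^2
\]
is smooth by \eqref{avg}. The wave equation and the first two equations of \eqref{ein} hold by construction. Since $b=e^{-2\beta}$, Lemma \ref{blem} gives the third one and $\beta|_{t=0}=\beta_0$. It follows that $e^{-\alpha}U_t=U_1$ and, by \eqref{constr}, $e^{2\beta-\alpha}\beta_t=K_{rr}$ on $\Sigma_0$.

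The tensor $S=G-T$ is divergence free, by the Bianchi identity and the wave equation. Its $t\theta$ and $r\theta$ components vanish by the symmetry $\theta\mapsto-\theta$, so only $S^{\theta\theta}$ can be nonzero. The radial component of its divergence is then $-re^{-2\beta}S^{\theta\theta}$. Hence $S=0$.
\end{proof}

Finally, let $A^1,A^2$ be the constant symmetric matrices such that $Z\cdot A^jZ=2P\cdot Q_j$ for all $Z=(P,Q_1,Q_2)\in\R^6$. Then \eqref{red} implies the symmetric hyperbolic system
\begin{equation}\label{sym}
Z_t=A^j\partial_j(cZ)+F,
\end{equation}
with source $F=(-aW'(U),0,0)$.

\section{Energy estimates}

Fix $R>1$. For $0\le t_0<t_1\le R-1$ let
\[
D_t=\{|x|\le R-t\},\qquad \cK(t_0,t_1)=\{(t,x):t_0\le t\le t_1,\ x\in D_t\}.
\]
Norms at time $t$ are taken over $D_t$ with respect to $dx$, and $\|\cdot\|$ is the $L^2$ norm. The radii of the discs lie in $[1,R]$, so the Sobolev constants are uniform. We put
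\[
E_k(t)=1+\|U\|^2+\|Z\|_{H^k}^2 .
\]
A \emph{solution in $\cK(t_0,t_1)$} means a radial solution of \eqref{ac}--\eqref{red} which is smooth up to the boundary and has $|c|\le1$. In this section constants may depend on $R$, $W$ and the data, but not on $t_1$.

\subsection{Monotonicity and bounds for the metric}

\begin{proposition}\label{mono}
A solution in $\cK(0,t_1)$ with the data \eqref{init} satisfies
\begin{equation}\label{low}
b(t,r)\ge e^{-2\beta_0(r+t)} .
\end{equation}
Consequently $e^{-2\beta_0(R)}\le c\le1\le a\le e^{2\beta_0(R)}$ and $E_0\le C$.
\end{proposition}

\begin{proof}
By \eqref{b},
\[
(\partial_t-\partial_r)b=2rW+r\big(|Z|^2-2cP\cdot U_r\big)\,b .
\]
Both $W$ and the bracket are nonnegative, and $b>0$ initially. So $b$ stays positive and is nondecreasing along the segment from $(0,r+t)$ to $(t,r)$. This proves \eqref{low}, and the bounds for $a$ and $c$ follow from $c=ab$ and $c\le1\le a$. Finally,
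\[
\|Z(t)\|^2=2\pi\log a(t,R-t)\le4\pi\beta_0(R),\qquad
\|U(t)\|\le\|U(0)\|+\int_0^t\|P(s)\|\,ds .\qedhere
\]
\end{proof}

\subsection{Two elementary lemmas}

\begin{lemma}\label{radial}
Let $f$ be a smooth vector valued function on $D_t$. There is $C=C(R)$ such that
\begin{align}
r|f|^2&\le C\|f\|\,\|f\|_{H^1}&&\text{if $|f|$ is radial},\label{strauss}\\
|f|&\le C(1+|\log r|)^{1/2}\|f\|_{H^1}&&\text{if $f$ is radial}.\label{log}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=R-t$ and $h=|f|^2$, so that $|h_r|\le2|f||\nabla f|$. Then \eqref{strauss} follows from the Cauchy-Schwarz inequality and
\[
\rho^2h(\rho)=\int_0^\rho(2h+sh_r)\,s\,ds,\qquad rh(r)\le rh(\rho)+\int_r^\rho|h_r|\,s\,ds .
\]
For \eqref{log}, use $|f(r)|\le|f(\rho)|+(\log(\rho/r))^{1/2}\|\nabla f\|$ and bound $|f(\rho)|$ by \eqref{strauss}.
\end{proof}

\begin{lemma}\label{lin}
Let $Z,c,F$ be any smooth functions on $\cK(t_0,t_1)$ that satisfy \eqref{sym} and $|c|\le1$. Then
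\[
\frac d{dt}\|Z\|^2\le\|\nabla c\|_{L^\infty}\|Z\|^2+2\|F\|\,\|Z\| .
\]
\end{lemma}

\begin{proof}
Integrate over $D_t$ the identity
\[
\partial_t|Z|^2=\partial_j(c\,Z\cdot A^jZ)+(\partial_jc)\,Z\cdot A^jZ+2F\cdot Z,
\]
and note that $|\xi_jZ\cdot A^jZ|\le|\xi||Z|^2$. Since $D_t$ shrinks at unit speed, the integrand on its boundary is $c\,(x_j/r)Z\cdot A^jZ-|Z|^2\le0$.
\end{proof}

\subsection{The second order energy}

\begin{proposition}\label{key}
A solution in $\cK(0,t_1)$ with the data \eqref{init} satisfies $E_1\le C$.
\end{proposition}

\begin{proof}
Write $Y=E_1^{1/2}\ge1$ and $\Phi=(W+|W'|+|W''|)(U)$. By Proposition \ref{mono}, the quantities $a$, $\|Z\|$ and $\|U\|_{H^1}$ are bounded. Hence \eqref{W} and Lemma \ref{radial} give
\begin{equation}\label{pt}
\Phi\le Ce^{C(1+|\log r|)^{1/2}}\le Cr^{-1/4},\qquad r|Z|^2\le CY .
\end{equation}
From \eqref{grad} and $F=(-aW'(U),0,0)$ we read off
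\begin{gather*}
|\nabla c|\le Cr\Phi\le C,\qquad
|\nabla^2c|\le C\Phi\,(1+r|Z|+r^2|Z|^2),\\
|\nabla F|\le C\Phi\,(|Z|+r|Z|^2).
\end{gather*}
Using $2r|Z|\le1+r^2|Z|^2$ and then \eqref{pt}, we obtain
\[
|\nabla^2c|\,|Z|+|\nabla F|\le C\Phi|Z|+C(r\Phi)(r|Z|^2)|Z|\le Cr^{-3/4}Y^{1/2}+CY|Z| .
\]
Both $r^{-3/4}$ and $Z$ are bounded in $L^2(D_t)$, so the right side has $L^2$ norm at most $CY$.

Now $\partial_iZ$ solves \eqref{sym} with the source
\[
\partial_iF+(\partial_i\partial_jc)A^jZ+(\partial_ic)A^j\partial_jZ,
\]
whose $L^2$ norm is at most $CY$ by the above. Lemma \ref{lin} yields
\[
\frac d{dt}\|\nabla Z\|^2\le CY^2\le C\big(1+\|\nabla Z\|^2\big),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Local existence in a cone}

In this section constants do not depend on the data, except as indicated. Besides the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ on a disc, we use two textbook facts; see \cite{Fri} and \cite[Chapters 13 and 16]{Tay}.
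\begin{itemize}
\item[(i)] For $k\ge2$, the space $H^k$ of a disc is an algebra, and composition with a smooth function maps its bounded sets to bounded sets.
\item[(ii)] A linear system $Z_t=B^j\partial_jZ+B^0Z+F$ with $B^1,B^2$ symmetric, whose coefficients, source and data are smooth and compactly supported, has a smooth solution on $\R\times\R^2$.
\end{itemize}

\subsection{Higher order energies}
Given a smooth radial pair $(\bar U,\bar P)$ on $\cK(t_0,t_1)$, let $\bar Z,\bar a,\bar c,\bar F,\bar E_k$ be the quantities formed from it, and consider the linear system
\begin{equation}\label{frozen}
U_t=\bar cP,\qquad P_t=\Div(\bar c\,\nabla U)-\bar aW'(\bar U).
\end{equation}

\begin{lemma}\label{high}
For each $k\ge2$ there is a nondecreasing function $\Theta_k$ such that, if $|\bar c|\le1$, every smooth solution of \eqref{frozen} satisfies
\[
\frac d{dt}E_k\le\Theta_k(\bar E_{k-1})\,E_k .
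\]
\end{lemma}

\begin{proof}
Call a quantity \emph{controlled} if it is bounded in terms of $\bar E_{k-1}$. The norms $\|\bar U\|_{H^k}$ and $\|\log\bar a\|_{L^\infty}\le\|\bar Z\|^2$ are controlled. So is the $H^{k-1}$ norm of $\nabla\log\bar a=x|\bar Z|^2$. For $k\ge3$ this follows from (i), and for $k=2$ from \eqref{strauss}:
\[
\big\|x|\bar Z|^2\big\|_{H^1}\le C\|\bar Z\|_{L^4}^2+C\|r\bar Z\|_{L^\infty}\|\nabla\bar Z\|\le C\|\bar Z\|_{H^1}^2 .
\]
By \eqref{grad}, $\nabla\bar c$ and $\bar F$ are smooth functions of $(x,\log\bar a,\bar U)$. By (i), their $H^k$ norms are controlled.

For a multi-index $|I|\le k$, the derivative $\partial^IZ$ solves \eqref{sym} with coefficient $\bar c$. The source is $\partial^I\bar F$ plus a linear combination of products $\partial^J\nabla\bar c\;\partial^LZ$ with $|J|+|L|\le k$. Each product has $L^2$ norm at most $C\|\nabla\bar c\|_{H^k}\|Z\|_{H^k}$: put both factors in $L^4$ if $|J|,|L|<k$, and otherwise put the one of order zero in $L^\infty$. Now apply Lemma \ref{lin}, sum over $I$, and add $\frac d{dt}\|U\|^2\le2\|U\|\|P\|$.
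\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{local}
For each $B$ there is $\tau>0$ with the following property. If $0\le t_0<R-1$, then smooth radial data on $D_{t_0}$ with $E_2\le B$ and $c>0$ have a solution in $\cK(t_0,\min(t_0+\tau,R-1))$. Moreover, two solutions in any $\cK(t_0,t_1)$ with the same data coincide.
\end{proposition}

\begin{proof}
Consider first two radial pairs on $D_t$ with $E_2\le2B$. Denote differences by $\delta$, and let $d^2=\|\delta U\|^2+\|\delta Z\|^2$. By \eqref{ac} and the Cauchy-Schwarz inequality, $|\delta\log a|\le C_Bd$. As $a$ and $U$ are bounded pointwise, $\delta(aW)$ and $\delta(aW')$ have $L^2$ norms at most $C_Bd$. Hence, by \eqref{grad} and \eqref{ac},
\begin{equation}\label{lip}
\|\delta c\|_{L^\infty}+\|\nabla\delta c\|+\|\delta F\|\le C_B\,d .
\end{equation}

\emph{The iteration.} Let $(U^0,P^0)$ be the data, extended independently of $t$. Suppose that $(U^n,P^n)$ is smooth and radial, with
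\begin{equation}\label{ind}
E_2^n\le2B,\qquad|c^n|\le1 .
\end{equation}
Let $(U^{n+1},P^{n+1})$ solve \eqref{frozen} with $(\bar U,\bar P)=(U^n,P^n)$ and the given data. To obtain it, extend $c^n$, $F^n$ and $Z(t_0)$ to smooth compactly supported functions, solve \eqref{sym} for $(P,Q_1,Q_2)$ by (ii), and put $U=U(t_0)+\int_{t_0}^tc^nP$. Then $\partial_t(Q_j-\partial_jU)=0$, so $Q_j=\partial_jU$ in the cone. This solution is unique there by Lemma \ref{lin}, and is therefore radial.

\emph{Bounds.} By Lemma \ref{high}, $E_2^{n+1}\le Be^{\tau\Theta_2(2B)}\le2B$ for small $\tau$. The equations then bound $\partial_tU^{n+1}$ and $\partial_tZ^{n+1}$ in $L^2$ by $C_B$. Applying \eqref{lip} on $D_t$ to the values of this iterate at the times $t$ and $t_0$, we get $1\ge c^{n+1}\ge-C_B\tau$. So \eqref{ind} holds for all $n$ if $\tau=\tau(B)$ is small. Lemma \ref{high} and induction on $k$ now give $\sup_{n,t}E_k^n<\infty$ for every $k$, on the same time interval.

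\emph{Convergence.} Let $d_n$ be the distance $d$ between the iterates $n+1$ and $n$. For $n\ge1$, the difference $Z^{n+1}-Z^n$ solves \eqref{sym} with coefficient $c^n$ and source
\[
A^j\partial_j\big((c^n-c^{n-1})Z^n\big)+F^n-F^{n-1}.
\]
By \eqref{lip} and the bound for $Z^n$ in $H^1\cap L^\infty$, this has $L^2$ norm at most $C_Bd_{n-1}$. Likewise $\|\partial_t(U^{n+1}-U^n)\|\le C_B(d_n+d_{n-1})$. Lemma \ref{lin} gives
\begin{equation}\label{diff}
\frac d{dt}d_n^2\le C_B\,(d_n^2+d_{n-1}^2),\qquad d_n(t_0)=0,
\end{equation}
whence $d_n^2\le C_B^{n+1}/n!$ for a larger $C_B$. Thus the iterates converge in $L^2$, uniformly in $t$. By interpolation, all their spatial derivatives converge uniformly. By \eqref{frozen} and \eqref{avg}, so do their successive time derivatives. The limit is the required solution.

For two solutions with the same data, the computation leading to \eqref{diff} gives $\frac d{dt}d^2\le Cd^2$, so they coincide.
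\end{proof}

\section{No singularity occurs}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Global existence.} Fix $R>1$. By Proposition \ref{key} and Lemma \ref{high}, with $k=2$ and $(\bar U,\bar P)=(U,P)$, a solution in $\cK(0,t_1)$ with the data \eqref{init} has $E_2\le B$, where $B$ does not depend on $t_1$. By Proposition \ref{mono} it has $c>0$, which at $t=0$ is just the constraint $c=ae^{-2\beta_0}$. We can therefore apply Proposition \ref{local} at the times $0,\tau/2,\tau,\dots$ with one fixed $\tau$. The pieces agree where they overlap, and they form a solution in $\cK(0,R-1)$.

By uniqueness the solutions for different $R$ agree, so they define a solution on $[0,\infty)\times\R^2$. The symmetry $(t,P)\mapsto(-t,-P)$ gives a solution for $t\le0$. The two join smoothly, because the equations determine all time derivatives at $t=0$ from the data. Lemma \ref{back} now provides a smooth solution of \eqref{sys} on $M=\R\times\R^2$. The bounds \eqref{ab} restate $c\le1\le a$ and \eqref{low}.

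\emph{$M$ is a Cauchy development.} A causal curve parametrized by $t$ satisfies $|dr/dt|\le c\le1$ and $|dx/dt|\le e^\alpha$. On a bounded interval of $t$ it thus stays in a compact set, has bounded speed, and has endpoints. So $t$ takes every real value on an inextendible causal curve, and $\Sigma_0$ is a Cauchy surface.

\emph{Maximality.} Along an ingoing radial light ray, $dr/dt=-c$, we have by \eqref{b}
\[
\frac{db}{dt}=rc\,\big(2W+b\,|P-U_r|^2\big)\ge0 .
\]
If the ray leaves $\Sigma_0$ at radius $r_0$, then $c\ge b\ge e^{-2\beta_0(r_0)}$ along it. So it reaches the axis at a time
\begin{equation}\label{ray}
t\le r_0\,e^{2\beta_0(r_0)} .
\end{equation}
Suppose that $M$ is a proper open subset of a Cauchy development $M'$ of the same data. Some timelike curve from $\Sigma_0$, say future directed, leaves $M$ at a first point $p\in M'$. The part before $p$ has no future endpoint in $M$, so $t\to\infty$ along it. Follow the ingoing radial rays through its points backwards to $\Sigma_0$. By \eqref{ray}, they arrive at unbounded radii. But they arrive in $J^-(p)\cap\Sigma_0$, which is compact since $\Sigma_0$ is a Cauchy surface of $M'$ \cite[Theorem 8.3.12]{Wald}. This contradiction shows that $M$ is maximal.
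\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $c$ evenly to $r\in\R$; it is smooth and $0<c\le1$. Let $v(t,r)$ be the position at time $0$ of the trajectory of $dr/dt=-c$ through $(t,r)$, and let $u(t,r)=v(t,-r)$. These are the null coordinates in the statement. They are smooth, with $v_r>0>u_r$, $v_t=cv_r$ and $u_t=-cu_r$, so their Jacobian does not vanish. The quadrant $\{t\ge0,\ r\ge0\}$ is the disjoint union of the rays $v=\bar v\ge0$. By \eqref{ray}, each of them runs from $\Sigma_0$ to the axis, and along it $u$ increases strictly from $-\bar v$ to $\bar v$.
\end{proof}

\end{document}
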